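\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mf}{\mathcal{M}(E)}
\newcommand{\bb}{\mathcal{B}_b(E)}
\newcommand{\la}{\lambda_1}
\newcommand{\tp}{\widetilde{\varphi}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title{\bf The fluctuation trichotomy at all scales for supercritical non-local branching superprocesses}
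\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{X_t:t\ge0\}$ be a supercritical superprocess with non-local branching, whose mean semigroup has a Perron--Frobenius eigentriplet $(\la,\varphi,\tp)$, and let $W$ be the limit of $\e^{-\la t}\ip{\varphi}{X_t}$. The error $D_t(f)=\e^{-\la t}\ip{f}{X_t}-\ip{f}{\tp}W$ in the law of large numbers is known to have three types of limit behaviour, according to the position of a decay rate $\epsilon(f)$ relative to $\la/2$. These limit theorems concern errors of typical size. We find the probability of errors of every larger order, up to order one.

Under exponential moment and non-degeneracy conditions, we construct a convex function $I_f$ from the blow-up threshold of the cumulant flow. If the mean semigroup is eventually compact, we prove for every non-trivial bounded $f$ that
$$\log\pp_\mu\big(D_t(f)>\delta W,\ W>w\big)\sim-w\,\e^{\la t}I_f(\delta),$$
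uniformly over small $\delta$ and all $t$ for which the right hand side diverges. Near zero, $I_f(\delta)$ is of order $\delta^2$ in the small branching case, $\delta^2$ with a logarithmic correction in the critical case, and $\delta^{\la/\epsilon(f)}$, up to logarithms, in the large branching case. Even without compactness, $I_f$ vanishes at zero to order exactly $\max\{2,\la/\epsilon(f)\}$. The results cover arbitrary linear functionals of multitype superdiffusions in bounded domains.
\end{abstract}

\section{Introduction}\label{sec1}

A supercritical superprocess $X=\{X_t:t\ge0\}$ on a space $E$ grows exponentially and forgets its initial composition. Suppose that its mean semigroup $T_t$ has a principal eigenvalue $\la>0$, with eigenfunction $\varphi$ and eigenmeasure $\tp$, and let $W$ be the limit of the martingale $W_t=\e^{-\la t}\ip{\varphi}{X_t}$. The law of large numbers \cite{PY,Y25} states that, for bounded $f$,
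\begin{equation}\label{D}
D_t(f):=\e^{-\la t}\ip{f}{X_t}-\ip{f}{\tp}W
\end{equation}
tends to zero. We ask how large this error can be, and with what probability.

Its typical size is well understood. For multitype branching processes, Kesten and Stigum \cite{KS} and Athreya \cite{A69} found three regimes, now called small, critical and large branching. The same trichotomy holds for branching Markov processes \cite{AH,RSZ17,DH}, for superprocesses with local branching \cite{M,RSZ15} and, by the work of Yang \cite{Y25}, for superprocesses with non-local branching. Laws of the iterated logarithm and results for occupation times are given in \cite{HY,Y26}. In \cite{Y25} the regime is decided by the exponential decay rate $\epsilon(f)$ of the mean of $D_t(f)$. When $\epsilon(f)\le\la/2$, the theorems there also require precise asymptotics of $T_tf$.

Less is known about errors that are larger than typical. For Galton--Watson processes, \cite{A94,AV} give super-geometric upper bounds, and \cite{NV} gives conditional large deviation principles for the ratio of two successive generations of a single-type process. For bifurcating Markov chains, \cite{BDG} gives deviation inequalities whose form depends on the mixing rate, together with Gaussian moderate deviations. For two-colour urns there is a large deviation principle \cite{Fr}, and the tails of the limit of the superdiffusive elephant random walk are found in \cite{GLRS}; their exponent is the analogue of our $\la/\epsilon(f)$. For super-Brownian motion, blow-up of the cumulant equation enters the high-density large deviations on a fixed time interval \cite{FGK}. We know of no published work that identifies the deviation rates of \eqref{D} for a supercritical superprocess.

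The G\"artner--Ellis theorem does not apply to \eqref{D} directly, because the relevant exponential moments essentially either stay bounded or become infinite in finite time. We use the boundary between these two behaviours in place of a limiting cumulant function. The main analytic difficulty is that an exponential moment which is finite for almost every starting point need not be bounded in the starting point. We show that it becomes bounded, and indeed small, once the test function is lowered slightly (Proposition \ref{riccati}). This is in the spirit of the theory of complete blow-up for semilinear heat equations \cite{BC,BCMR}. Our proof is different, and combines a Riccati inequality under a tilted law with an entropy bound. As in \cite{Y25}, infinite divisibility replaces the missing particle picture. Our lower bounds use the classical block argument behind Cram\'er's theorem \cite[Section 6.1]{DZ}.

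The main results (Theorems \ref{thm1}--\ref{thm3}) show that a single function $I_f$ governs the relative error $D_t(f)/W$, from the end of the central limit range up to errors of order one. The trichotomy is the behaviour of $I_f$ at zero.
\begin{itemize}
\item If $\epsilon(f)>\la/2$, then $I_f$ is asymptotically quadratic, and the Gaussian approximation is logarithmically correct for all errors that tend to zero.
\item If $\epsilon(f)=\la/2$, then $I_f$ is quadratic up to a power of $\log(1/\delta)$.
\item If $\epsilon(f)<\la/2$, then $I_f$ has the anomalous exponent $\la/\epsilon(f)>2$. A small error is then the remnant of a macroscopic error at an earlier time.
\end{itemize}
The exponent $\max\{2,\la/\epsilon(f)\}$ is correct for every non-trivial bounded $f$, with no hypothesis on the asymptotics of $T_tf$.

The rest of this section contains the model, the results and an application. Section \ref{sec2} develops exponential moment estimates. Section \ref{sec3} studies the blow-up threshold and proves Theorem \ref{thm1}. Section \ref{sec4} proves Theorems \ref{thm2} and \ref{thm3}, and Section \ref{sec5} treats the application. Two auxiliary results are proved in the Appendix.

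\medskip
\noindent\textbf{Notation:} $E$ is a Luzin space, $\bb$ is the space of bounded real Borel functions with the supremum norm $\|\cdot\|$, and $\mf$ is the set of finite measures. We write $\ip{f}{\mu}=\int f\,\ud\mu$. The set $\mathfrak B$ consists of the Borel functions $E\to(-\infty,+\infty]$ that are bounded below. ``A.e.'' refers to $\tp$ when applied to functions on $E$. The letters $c,c_0,c_1,\dots$ denote finite positive constants that may change from place to place.

\subsection{Non-local branching superprocess}\label{sec1.1}

Let $P_t$ be the semigroup of a Borel right process on $E$, and let
$$\psi(x,f)=\mathsf a(x)f(x)+b(x)f(x)^2-\int_E f(y)\,\mathsf n(x,\ud y)+\int\big(\e^{-\ip f\nu}-1+\nu(\{x\})f(x)\big)H(x,\ud\nu).$$
Here $\mathsf a,b\in\bb$, $b\ge0$, $\mathsf n$ is a bounded kernel on $E$, and $\big(\ip1\nu\wedge\ip1\nu^2+\nu(E\setminus\{x\})\big)H(x,\ud\nu)$ is a bounded kernel from $E$ to $\mf\setminus\{0\}$. The $(P_t,\psi)$-superprocess \cite{Li} is the $\mf$-valued Markov process, with filtration $(\mathcal F_t)$, such that $\pp_\mu[\e^{-\ip f{X_t}}]=\e^{-\ip{V_tf}\mu}$ for bounded $f\ge0$, where
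$$V_tf=P_tf-\int_0^tP_s\psi(\cdot,V_{t-s}f)\,\ud s.$$
Its mean semigroup $T_tf(x)=\pp_{\delta_x}[\ip f{X_t}]$ is given by kernels that are bounded locally in $t$.

The \emph{cumulant flow} is defined for $G\in\mathfrak B$ by
$$U_tG(x):=\log\pp_{\delta_x}\big[\e^{\ip G{X_t}}\big]\in(-\infty,+\infty].$$
The maps $U_t:\mathfrak B\to\mathfrak B$ are increasing and convex and form a semigroup. They satisfy $U_tG\ge T_tG$ and $\pp_\mu[\e^{\ip G{X_t}}]=\e^{\ip{U_tG}\mu}$. For bounded $G\le0$ we have $U_tG=-V_t(-G)$, and by \cite[Chapter 2]{Li},
\begin{equation}\label{mild}
U_tG=T_tG+\int_0^tT_{t-s}R(U_sG)\,\ud s,\qquad R(v):=bv^2+\int\big(\e^{\ip v\nu}-1-\ip v\nu\big)H(\cdot,\ud\nu).
\end{equation}
Put $\vartheta[f,g]:=2bfg+\int\ip f\nu\ip g\nu H(\cdot,\ud\nu)$ and $\vartheta[f]:=\vartheta[f,f]$. When $\vartheta[1]$ is bounded, the same reference gives
\begin{equation}\label{var}
\mathrm{Var}_\mu[\ip f{X_t}]=\int_0^t\ip{T_{t-s}\vartheta[T_sf]}\mu\,\ud s.
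\end{equation}

\subsection{Assumptions and main results}\label{sec1.2}

The following three assumptions are in force throughout.

\begin{assumption}\label{A1}
There are $\la>0$, a strictly positive $\varphi\in\bb$ and $\tp\in\mf$ such that $\ip\varphi\tp=1$, $T_t\varphi=\e^{\la t}\varphi$, $\tp T_t=\e^{\la t}\tp$ and
$$\triangle_t:=\sup_{x\in E,\ \|f\|\le1}\big|\varphi(x)^{-1}\e^{-\la t}T_tf(x)-\ip f\tp\big|\to0\quad\mbox{as }t\to\infty.$$
\end{assumption}

\begin{assumption}\label{A2}
For some $\theta_0>0$, $\ \sup_x\int\ip1\nu^2\e^{\theta_0\ip1\nu}H(x,\ud\nu)<\infty$.
\end{assumption}

\begin{assumption}\label{A3}
We have $b_0:=\inf_xb(x)>0$, and for some $t_0>0$ all the measures $T_{t_0}(x,\cdot)$ are absolutely continuous with respect to $\tp$.
\end{assumption}

Assumption \ref{A1} is the Perron--Frobenius assumption of \cite{Y25}, without the requirement that $\triangle_t$ be bounded near $t=0$. Assumption \ref{A2} is Cram\'er's condition. Assumption \ref{A3} is a non-degeneracy condition, and does not restrict the non-local part of $\psi$.

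For $f\in\bb$ let $\hf:=f-\ip f\tp\varphi$ and
$$\epsilon(f):=\la-\limsup_{t\to\infty}t^{-1}\log\|T_t\hf\|.$$
This is the parameter of \cite{Y25}. Indeed, $T_\tau1\le c\varphi$ for large $\tau$, so the weight $\varphi^{-1}$ used there does not change the rate. By \eqref{gap} below, $\epsilon(f)\in(0,\infty]$. We call $f$ \emph{non-trivial} if it is not a.e.\ zero.

For $f=(f_1,\dots,f_k)\in\bb^k$, define $D_t(f)$ componentwise by \eqref{D}. For $\theta,z\in\R^k$ set
\begin{align*}
\Lambda_f(\theta)&:=\inf\Big\{q\in\R:\ \pp_{\tp}\big[\exp\{\e^{\la t}(\theta\cdot D_t(f)-qW)\}\big]\le1\mbox{ for all }t\ge0\Big\},\\
I_f(z)&:=\sup_\theta\,\{\theta\cdot z-\Lambda_f(\theta)\}.
\end{align*}
Our first result identifies $\Lambda_f$ as a blow-up threshold and $I_f$ as a rate function.

\begin{theorem}\label{thm1}
Let $f\in\bb^k$, $\mu\in\mf\setminus\{0\}$ and $w>0$.
\begin{description}
\item{(i)} Let $G(x)=\theta\cdot f(x)+\log\pp_{\delta_x}[\e^{-(q+\ip{\theta\cdot f}\tp)W}]$. Then $q\ge\Lambda_f(\theta)$ if and only if $U_tG<\infty$ a.e.\ for every $t\ge0$.
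\item{(ii)} We have $\pp_\mu(W>w)>0$. Under $\pp_\mu(\,\cdot\,|\,W>w)$, the vector $D_t(f)/W$ satisfies the large deviation principle with speed $\e^{\la t}$ and good convex rate function $wI_f$.
\item{(iii)} If $k=1$, then for all $t,\delta\ge0$,
$$\pp_{\tp}\big(D_t(f)\ge\delta W,\ W\ge w\big)\le\exp\{-w\e^{\la t}I_f(\delta)\}.$$
\end{description}
\end{theorem}

The second result is a form of the trichotomy that holds for all test functions.

\begin{theorem}\label{thm2}
For every non-trivial $f\in\bb$, we have $0<I_f(\delta)<\infty$ for all small $\delta\ne0$, and
$$\limsup_{\delta\to0}\frac{\log I_f(\delta)}{\log|\delta|}=\max\Big\{2,\frac{\la}{\epsilon(f)}\Big\}.$$
\end{theorem}

For exact asymptotics when $\epsilon(f)\le\la/2$ we use the following condition.

\medskip
\noindent\textbf{Condition $\mathrm E(\alpha,r)$.} Here $\alpha\in[\la/2,\la)$ and $r\ge0$. There is a finite non-empty family of distinct real numbers $\omega_j$ and bounded complex functions $F_j\not\equiv0$ such that $T_tF_j=\e^{(\alpha+i\omega_j)t}F_j$ for all $t$, and
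$$\Big\|t^{-r}\e^{-\alpha t}T_t\hf-\sum_j\e^{i\omega_jt}F_j\Big\|\to0\quad\mbox{as }t\to\infty.$$

This condition implies $\epsilon(f)=\la-\alpha$. With a single frequency $\omega_1=0$, it is the hypothesis of \cite{Y25} in the critical and large branching cases. Proposition \ref{compact} below shows that, for compact semigroups, every test function is covered by the next theorem.

\begin{theorem}[Deviations at all scales]\label{thm3}
Let $f\in\bb$ be non-trivial, and suppose that $\epsilon(f)>\la/2$ or that $\mathrm E(\alpha,r)$ holds. Fix $\mu\in\mf\setminus\{0\}$, $w>0$, and $\delta_0>0$ in the interior of $\{I_f<\infty\}$. For all sequences $t_n\ge0$ and $\delta_n\in(0,\delta_0]$ with $\e^{\la t_n}I_f(\delta_n)\to\infty$,
\begin{equation}\label{main}
\log\pp_\mu\big(D_{t_n}(f)>\delta_nW,\ W>w\big)\sim-w\,\e^{\la t_n}I_f(\delta_n).
\end{equation}
Moreover, the following hold as $\delta\downarrow0$.
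\begin{description}
\item{(i)} If $\epsilon(f)>\la/2$, then $I_f(\delta)\sim\delta^2/(2\rho_f^2)$, where
$$\rho_f^2:=\int_0^\infty\e^{-\la s}\ip{\vartheta[T_s\hf]}\tp\,\ud s+\la^{-1}\ip f\tp^2\ip{\vartheta[\varphi]}\tp\in(0,\infty).$$
\item{(ii)} If $\mathrm E(\la/2,r)$ holds, then with $\varrho^2:=\sum_j\ip{\vartheta[F_j,\overline{F_j}]}\tp>0$,
$$I_f(\delta)\sim\frac{1+2r}{2\varrho^2}\,\delta^2\Big(\frac2\la\log\frac1\delta\Big)^{-(1+2r)}.$$
\item{(iii)} If $\mathrm E(\alpha,r)$ holds with $\alpha>\la/2$, let $\epsilon=\la-\alpha$, and let $s=s(\delta)$ be the largest solution of $s^r\e^{-\epsilon s}=\delta$. Then
$$I_f(\delta)\sim\kappa(s)\,\big(\delta/s^r\big)^{\la/\epsilon},$$
where $\kappa(s)$ is a continuous function of the phases $(\e^{i\omega_js})_j$, bounded away from $0$ and $\infty$. In particular, $\kappa$ is constant if the only frequency is $0$.
\end{description}
\end{theorem}

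In the large branching case we also find the origin of a deviation, and the tail of the non-Gaussian limit obtained in \cite{Y25}.

\begin{corollary}\label{cor}
Assume the setting of Theorem \ref{thm3}(iii).
\begin{description}
\item{(i)} There are constants $T,c>0$ with the following property. If $\delta_n\to0$ and $t_n'=t_n-s(\delta_n)+T$, then, conditionally on the event in \eqref{main},
$$\e^{-\la t'_n}\sum_j|\ip{F_j}{X_{t_n'}}|\ge cW$$
with probability tending to one. (Unconditionally, the left hand side tends to zero in probability.)
\item{(ii)} If the only frequency is $\omega_1=0$ and $W^{F_1}=\lim_t\e^{-\alpha t}\ip{F_1}{X_t}$, then
$$\log\pp_\mu\big(W^{F_1}>xW,\ W>w\big)\sim-\kappa w\,x^{\la/\epsilon}\quad\mbox{as }x\to\infty.$$
\end{description}
\end{corollary}

\begin{remark}\rm
(i) The condition $\e^{\la t}I_f(\delta)\to\infty$ says exactly that $\delta$ is of larger order than the typical error. In the three cases that order is $\e^{-\la t/2}$, $t^{r+1/2}\e^{-\la t/2}$ and $t^r\e^{-\epsilon t}$. So \eqref{main} starts where the limit theorems of \cite{Y25} end. It is a statement on the logarithmic scale, and we do not find prefactors. Negative errors are covered by replacing $f$ with $-f$.

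(ii) The restriction $W>w$ is needed, since the rate vanishes as $w\downarrow0$.

(iii) For Feller's diffusion, $\psi(u)=-\la u+bu^2$, the flow blows up exactly for positive data, and $\log\pp_{\delta_x}[\e^{-qW}]=-q/(1+bq/\la)$. Theorem \ref{thm1}(i) gives $I_1(\delta)=(\la/b)(\sqrt{1+\delta}-1)^2$ for $\delta\ge-1$.
\end{remark}

\subsection{Application to multitype superdiffusion in a bounded domain}\label{sec1.3}

\begin{proposition}\label{compact}
Suppose that $T_t$ is a compact operator on $\bb$ for some $t>0$. Then every $f\in\bb$ satisfies either $\epsilon(f)>\la/2$ or $\mathrm E(\alpha,r)$ for some $\alpha$ and $r$.
\end{proposition}

Consider the irreducible $K$-type superdiffusion of \cite[Example 3.8]{PY} and \cite[Section 1.3]{Y25}. Here $E=\{1,\dots,K\}\times\mathcal O$, where $\mathcal O\subset\R^d$ is a bounded $C^{1,1}$ domain. Mass of type $i$ follows a uniformly elliptic diffusion killed on leaving $\mathcal O$, and branches according to
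$$\psi(i,\boldsymbol u)=a_iu_i+b_iu_i^2-\boldsymbol u\cdot\boldsymbol\eta_i+\int\big(\e^{-\boldsymbol u\cdot\boldsymbol y}-1+\boldsymbol u\cdot\boldsymbol y\big)\Gamma_i(\ud\boldsymbol y).$$
Let $\mathsf m$ be counting measure times Lebesgue measure. By these references, $T_t$ has a bounded density $\mathfrak p(t,\cdot,\cdot)$ with respect to $\mathsf m$ for every $t>0$. There are also bounded strictly positive right and left eigenfunctions $\varphi,\widehat\varphi$ such that
\begin{equation}\label{IU}
\sup_{x,y\in E}\Big|\frac{\e^{-\la t}\mathfrak p(t,x,y)}{\varphi(x)\widehat\varphi(y)}-1\Big|\to0\quad\mbox{as }t\to\infty.
\end{equation}

\begin{proposition}\label{multi}
In this model suppose that $\la>0$, and that for every $i$ we have $b_i>0$ and $\int|\boldsymbol y|^2\e^{\theta|\boldsymbol y|}\Gamma_i(\ud\boldsymbol y)<\infty$ for some $\theta>0$. Then Theorems \ref{thm1}--\ref{thm3} hold for every non-trivial $f\in\bb$ and every non-zero initial measure.
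\end{proposition}

A one-type example shows the transition explicitly. Take the generator $\ud^2/\ud x^2$ on $(0,\pi)$ with killing at the end points, and $\psi(u)=-\beta u+u^2$ with $\beta>1$. If $\int_0^\pi f(x)\sin2x\,\ud x\ne0$, then $\la=\beta-1$ and $\epsilon(f)=3$. So $I_f(\delta)$ is asymptotic to a constant times $\delta^2$ if $\beta<7$, times $\delta^2/\log(1/\delta)$ if $\beta=7$, and times $\delta^{(\beta-1)/3}$ if $\beta>7$.

\section{Preliminaries}\label{sec2}

Choose $\tau$ with $\|\varphi\|\triangle_\tau\le1/2$. Then $\e^{-\la\tau}T_\tau$ at least halves the norm of every function with zero $\tp$-integral. Hence, for some $\epsilon_0>0$,
\begin{equation}\label{gap}
\|T_t\widehat g\|\le c\,\e^{(\la-\epsilon_0)t}\|g\|,\qquad\|T_tg\|\le c\,\e^{\la t}\|g\|,\qquad T_\tau1\le c\varphi.
\end{equation}
By Assumption \ref{A3}, an inequality $G\le G'$ that holds a.e.\ implies $T_{t_0}G\le T_{t_0}G'$ and $U_{t_0}G\le U_{t_0}G'$ everywhere. We shall also use that
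\begin{equation}\label{pos}
\mathrm{Var}_{\tp}[\ip g{X_t}]\ge2b_0\int_0^t\ip{(T_sg)^2}\tp\,\ud s>0\quad\mbox{for non-trivial $g$ and }t>0.
\end{equation}
The first inequality follows from \eqref{var}. The second holds because $T_sg\to g$ in $L^1(\tp)$ as $s\downarrow0$. This is clear for continuous $g$, and extends by density since $\e^{-\la s}T_s$ is a contraction of $L^1(\tp)$.

\subsection{Additive functionals and their exponential moments}

Let $\A_0$ be the linear span of the variables $\ip g{X_s}$, with $g\in\bb$ and $s\ge0$. Let $\A$ be the space of random variables $Y$ for which there are $Y_n\in\A_0$ with $Y_n\to Y$ in $L^2(\pp_\nu)$ for every $\nu\in\mf$ and $\sup_x\pp_{\delta_x}[|Y_n-Y|^2]\to0$.

By the Markov and branching properties, each $Y\in\A_0$ is infinitely divisible under $\pp_\nu$, with a characteristic exponent that is linear in $\nu$. This property passes to $L^2$-limits. Kolmogorov's form of the L\'evy--Khintchine formula therefore gives, for $Y\in\A$,
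\begin{equation}\label{LK}
\pp_\nu[\e^{ipY}]=\e^{\ip{\Psi_{pY}}\nu},\qquad\Psi_{pY}=ip\,m_Y+\int_\R\frac{\e^{ipy}-1-ipy}{y^2}\,\Pi_Y(\cdot,\ud y).
\end{equation}
The mean $m_Y(x)$ and the variance $v_Y(x)=\Pi_Y(x,\R)$ of $Y$ under $\pp_{\delta_x}$ are bounded functions of $x$. By \cite[Theorem 25.17]{Sato},
$$\pp_\nu[\e^Y]=\e^{\ip{u_Y}\nu},\qquad u_Y:=m_Y+\int_\R\frac{\e^y-1-y}{y^2}\,\Pi_Y(\cdot,\ud y)\in\mathfrak B.$$
We write $Y^t$ for the functional $Y$ evaluated on the shifted path $(X_{t+s})_{s\ge0}$. Then $Y^t\in\A$, $m_{Y^t}=T_tm_Y$ and $u_{Y^t}=U_tu_Y$.

Since $Y\mapsto u_Y$ is convex,
$$\tn Y:=\inf\big\{\rho>0:\ u_{\pm Y/\rho}-m_{\pm Y/\rho}\le1\mbox{ on }E\big\}$$
is a seminorm, possibly infinite. Set $\|Y\|_*:=\|m_Y\|+\tn Y$. For a complex variable these denote the sums over the real and imaginary parts. If $\tn Y\le1$, then
\begin{equation}\label{taylor}
v_Y\le2\tn Y^2,\qquad0\le u_Y-m_Y\le2\tn Y^2,\qquad|u_Y-m_Y-\tfrac12v_Y|\le2\tn Y^3.
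\end{equation}
To see this, let $Z=Y/\tn Y$. Then $\int(\e^y+\e^{-y}-2)y^{-2}\,\Pi_Z(\cdot,\ud y)\le2$, and the three bounds follow by comparing power series.

\begin{lemma}\label{norms}
Let $g\in\bb$ and $t\ge0$.
\begin{description}
\item{(i)} $\tn{\ip g{X_t}}^2\le cA_t(g)$, where $A_t(g):=\sum_{j=0}^{\lfloor t\rfloor}\e^{\la(t-j)}\|T_jg\|^2$.
\item{(ii)} If $Y\in\A$ and $m_Y=0$, then $\tn{Y^t}\le c\,\e^{\la t/2}\tn Y$.
\item{(iii)} Let $F$ be a bounded complex function with $T_tF=\e^{zt}F$ and $\alpha=\mathrm{Re}\,z>\la/2$. Then $W_t^F:=\e^{-zt}\ip F{X_t}$ has a limit $W^F$ with real and imaginary parts in $\A$. It satisfies $(W^F)^t=\e^{zt}W^F$ and $\|W^F-W^F_t\|_*\le c\,\e^{(\la/2-\alpha)t}$. In particular, $\|W\|_*<\infty$ and $W^t=\e^{\la t}W$.
\item{(iv)} $\|D_t(g)\|_*\to0$ as $t\to\infty$.
\end{description}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{local} and \eqref{taylor}, $\|U_sg-T_sg\|\le c\|g\|^2$ for $s\le1$ and $\|g\|\le c_0$. Put $g_j=U_jg$, $h_j=\min\{1,t-j\}$ and $e_t=\|U_tg-T_tg\|$. As long as $\|g_j\|\le c_0$ for all integers $j<t$, we have
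$$U_tg-T_tg=\sum_{0\le j<t}T_{t-j-h_j}(U_{h_j}g_j-T_{h_j}g_j),$$
and so
$$e_t\le c_1\sum_{0\le j<t}\e^{\la(t-j)}\big(\|T_jg\|^2+e_j^2\big).$$
Write $A_t=A_t(g)$, and note that $A_j\le\e^{-\la(t-j)}A_t$. Suppose that $A_t$ is below a small constant and that $e_j\le2c_1A_j$ for all integers $j<t$. Then $\|g_j\|\le A_j^{1/2}+2c_1A_j\le c_0$, and
$$e_t\le c_1A_t+4c_1^3A_t^2\sum_{j<t}\e^{-\la(t-j)}\le2c_1A_t\le1.$$
By induction, $e_t\le1$ whenever $A_t$ is below this constant. The same applies to $-g$, and (i) follows by homogeneity.

(ii) By (i), \eqref{gap} and \eqref{taylor}, $U_tq\le cq\e^{\la t}$ for constants $q\ge0$ with $q\e^{\la t}$ small. Now use $u_{\pm pY^t}\le U_t(2p^2\tn Y^2)$, with $p$ a small multiple of $\e^{-\la t/2}/\tn Y$.

(iii) Part (i) gives $\sup_s\tn{W_s^F}<\infty$. Since $W^F_{t+s}-W^F_t=\e^{-zt}(W^F_s-W^F_0)^t$, part (ii) bounds the seminorm of this difference by $c\,\e^{(\la/2-\alpha)t}$. Let $s\to\infty$ and use Fatou's lemma.

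(iv) By \eqref{gap}, $\e^{-\la t}\|T_t\widehat g\|\to0$ and $\e^{-2\la t}A_t(\widehat g)\to0$. Apply (i) and (iii).
\end{proof}

\subsection{Barriers for the cumulant flow}

\begin{lemma}\label{trap}
There are $\kappa_0,a_0,\rho_0\in(0,1)$ with the following properties.
\begin{description}
\item{(i)} For $a\in(0,a_0]$, the function $h_a:=-a\varphi+\kappa_0a$ satisfies $U_th_a\le1$ for all $t\ge0$, and
$$U_\tau h_a\le h_a-\kappa_0a/2,\qquad U_s(-a\varphi)\le h_a-\kappa_0a/2\quad(0\le s\le\tau).$$
\item{(ii)} If $\|Z\|_*\le\rho_0$, then $u_{(Z-W)^t}\le1$ on $E$ for all $t\ge0$.
\end{description}
\end{lemma}

\begin{proof}
Since $T_\tau1\le c\varphi$, we can choose $\kappa_0$ so that $T_\tau h_a\le-a\varphi$. Also $T_s(-a\varphi)\le-a\varphi$. By Lemma \ref{norms}(i), replacing $T$ with $U$ in these two bounds adds at most $ca^2$, which is at most $\kappa_0a/2$ for small $a$. Iterating the first bound gives $U_th_a\le\sup_{s\le\tau}U_sh_a\le ca\le1$.

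For (ii), \eqref{taylor} gives
$$u_{Z-W}\le u_{Z-aW}\le-a\varphi+\rho_0+2(\rho_0+a\tn W)^2\le h_a,$$
if first $a$ and then $\rho_0$ are chosen small enough.
\end{proof}

\begin{lemma}\label{below}
There is a constant $L_0$ such that $U_tG\ge-L_0$ for all $G\in\mathfrak B$ and $t\ge1$.
\end{lemma}

\begin{proof}
It is enough to take $t=1$ and $G$ a negative constant. Fix $x$ and put $y(s)=-T_sU_{1-s}G(x)\ge0$. By \eqref{mild} and the Cauchy--Schwarz inequality, for almost every $s\in[0,1]$,
$$y'(s)=T_sR(U_{1-s}G)(x)\ge b_0\,y(s)^2/T_s1(x)\ge c\,y(s)^2.$$
Since $y$ is finite on $[0,1]$, we get $y(0)\le1/c$.
\end{proof}

\section{The blow-up threshold}\label{sec3}

\subsection{Finite exponential moments are bounded}

\begin{proposition}\label{riccati}
There is a constant $c_*$ with the following property. Let $G\in\mathfrak B$ with $G\ge-L$, where $L\ge0$, and let $\eta\in(0,1)$. Put $G_\eta:=(1-\eta)G-\eta(L+1)$. If $\eta t^2\ge c_*$ and $U_tG(x)<\infty$, then
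$$U_tG_\eta(x)\le\frac{c_*}{\eta t^2}.$$
\end{proposition}

\begin{proof}
We may assume that $U_tG_\eta(x)>0$. Put $B=G+L+1\ge1$, so that $G=G_\eta+\eta B$. Define a probability $\mathbb Q$ by
$$\frac{\ud\mathbb Q}{\ud\pp_{\delta_x}}=\exp\{\ip{G_\eta}{X_t}-U_tG_\eta(x)\}.$$
Let $M(s)=\mathbb Q[\ip1{X_s}]$ and $\bar m=\mathbb Q[\ip B{X_t}]$. Then $\bar m<\infty$, because $\mathbb Q[\e^{\eta\ip B{X_t}}]<\infty$. The relative entropy of $\mathbb Q$ with respect to $\pp_{\delta_x}$ is $\mathrm{Ent}=\mathbb Q[\ip{G_\eta}{X_t}]-U_tG_\eta(x)\ge0$. Since $G_\eta\le B$,
\begin{equation}\label{ent}
U_tG_\eta(x)\le\bar m\qquad\mbox{and}\qquad\mathrm{Ent}\le\bar m.
\end{equation}

\noindent{\it Step 1: a Riccati inequality.} Let $d_s\ge0$ be the increment $U_{t-s}G-U_{t-s}G_\eta$, defined at every point of $E$ as in Appendix \ref{appB}, and put $y(s)=\mathbb Q[\ip{d_s}{X_s}]$. Then $y(0)=d_0(x)<\infty$ and $y(t)=\eta\bar m$. By Lemma \ref{identity} with $z=1-\eta$ and $\zeta=\eta$, the function $y$ is absolutely continuous, and $y'(s)\le-b_0\mathbb Q[\ip{d_s^2}{X_s}]$ for almost every $s$. Therefore
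$$(s^2y(s))'\le\mathbb Q\big[\ip{2sd_s-b_0s^2d_s^2}{X_s}\big]\le M(s)/b_0.$$
Integration gives
\begin{equation}\label{step1}
b_0\eta t^2\bar m\le\int_0^tM(s)\,\ud s.
\end{equation}

\noindent{\it Step 2: a bound on the total occupation.} Take $a=a_0$ and $\gamma=\kappa_0a/2$. For $s\in[0,\tau)$ with $s\le t$, let $n$ be the largest integer with $s+n\tau\le t$. Condition successively on $\mathcal F_{s+n\tau},\dots,\mathcal F_s$ and use Lemma \ref{trap}(i). This gives
$$\pp_{\delta_x}\Big[\exp\Big\{\gamma\sum_{j=0}^n\ip1{X_{s+j\tau}}-a\ip\varphi{X_t}\Big\}\Big]\le\e^{U_sh_a(x)}\le\e.$$
The entropy inequality $\mathbb Q[Z]\le\mathrm{Ent}+\log\pp_{\delta_x}[\e^Z]$ and \eqref{ent} now yield
$$\gamma\sum_{j=0}^nM(s+j\tau)\le(1+a\|\varphi\|)\bar m+1.$$
Integrating over $s$, we obtain $\int_0^tM(s)\,\ud s\le c(\bar m+1)$, where $c$ depends only on the process.

By \eqref{step1}, $\eta t^2\bar m\le c_1(\bar m+1)$. If $\eta t^2\ge2c_1$, this forces $\bar m\le2c_1/(\eta t^2)$. We conclude by \eqref{ent}, with $c_*=2c_1$.
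\end{proof}

Say that $G\in\mathfrak B$ is \emph{global} if $U_tG<\infty$ a.e.\ for every $t\ge0$. If $U_tG=\infty$ on a set of positive $\tp$-measure, the same is true at all later times, because $U_{t+s}G\ge T_sU_tG$. So $G$ is global if and only if $U_tG$ is.

\begin{corollary}\label{dichotomy}
Let $G\in\mathfrak B$.
\begin{description}
\item{(i)} The function $t\mapsto\e^{-\la t}\ip{U_tG}\tp$ is non-decreasing. It tends to $0$ if $G$ is global, and is eventually $+\infty$ otherwise.
\item{(ii)} There are constants $c,t_1$, independent of $G$, such that $T_tG\le c$ on $E$ whenever $G$ is global and $t\ge t_1$.
\end{description}
\end{corollary}

\begin{proof}
(i) Monotonicity follows from $U_{t+s}G\ge T_sU_tG$, and the limit is non-negative by Lemma \ref{below}. Let $G$ be global. By Proposition \ref{riccati}, the non-decreasing function $\e^{-\la t}\ip{U_tG_\eta}\tp$ has a non-positive limit. Hence $\ip{U_tG_\eta}\tp\le0$ for all $t$. Let $\eta\downarrow0$ and use monotone convergence. The remaining case is clear.

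(ii) For $s\ge1$, the function $U_sG$ is global and at least $-L_0$. Apply Proposition \ref{riccati} to it, with $\eta=1/2$, at time $t_2=\sqrt{2c_*}$. Since $T_{t_2}\le U_{t_2}$, we get
$$T_{s+t_2}G\le T_{t_2}U_sG\le2+(L_0+1)\|T_{t_2}1\|\quad\mbox{a.e.}$$
Now apply $T_{t_0}$.
\end{proof}

By Corollary \ref{dichotomy}(i),
\begin{equation}\label{K}
\K:=\{Y\in\A:\ u_Y\mbox{ is global}\}=\{Y\in\A:\ \pp_{\tp}[\e^{Y^t}]\le1\mbox{ for all }t\ge0\}.
\end{equation}
The set $\K$ is convex, and it is closed for $\|\cdot\|_*$ by Fatou's lemma. Also, $Y\in\K$ if and only if $Y^t\in\K$. Every $Y\in\K$ has $\ip{m_Y}\tp\le0$.

\begin{lemma}\label{stable}
Let $Y\in\K$ with $\|Y\|_*<\infty$, let $\|Y_n-Y\|_*\to0$, and let $\eta\in(0,1)$. Put $Z_n=(1-\eta)Y_n-\eta W$. There are $n_1$ and $t_3$ such that $u_{Z_n^t}\le1$ on $E$ for all $n\ge n_1$ and $t\ge t_3$. In particular, $Z_n\in\K$ for $n\ge n_1$.
\end{lemma}

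\begin{proof}
Let $L=\|m_Y\|$, so that $u_Y\ge-L$. For $\rho\in(0,1)$ put $Y'=(1-\rho)Y-\rho(L+1)\ip1{X_0}$. By convexity, $u_{Y'}\le(1-\rho)u_Y-\rho(L+1)$. Proposition \ref{riccati} gives $U_tu_{Y'}\le c_*/(\rho t^2)$ a.e.\ for large $t$. Applying $U_{t_0}$, we get $U_tu_{Y'}\le1$ everywhere for large $t$. Now write
$$Z_n=(1-\eta)Y'+\eta(R_n-W),\qquad R_n:=\eta^{-1}(1-\eta)(Y_n-Y').$$
If $\rho$ is fixed small enough, then $\|R_n\|_*\le\rho_0$ for large $n$. The claim follows from Lemma \ref{trap}(ii) and convexity.
\end{proof}

\subsection{Deviations of a convergent sequence of functionals}

Call $Y\in\A^k$ \emph{centred} if each component $Y_j$ has $\|Y_j\|_*<\infty$ and $\ip{m_{Y_j}}\tp=0$. For centred $Y$ define
$$\Lambda_Y(\theta):=\inf\{q:\ \theta\cdot Y-qW\in\K\},\qquad I_Y(z):=\sup_\theta\{\theta\cdot z-\Lambda_Y(\theta)\}.$$
Since $\K$ is closed and $W\ge0$, we have $\theta\cdot Y-qW\in\K$ if and only if $q\ge\Lambda_Y(\theta)$. The function $\Lambda_Y$ is convex and non-negative, and $\Lambda_Y(0)=0$. From Lemma \ref{trap}(ii) and $W^s=\e^{\la s}W$ we get
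\begin{equation}\label{scale}
\Lambda_Y(\theta)\le1\quad\mbox{if }\|\theta\cdot Y\|_*\le\rho_0,\qquad\quad\Lambda_{Y^s}=\e^{\la s}\Lambda_Y.
\end{equation}
In particular, $I_Y$ has compact level sets.

The next proposition allows the functional to depend on $n$. This is what lets us treat vanishing errors in the large branching case.

\begin{proposition}\label{array}
Let $Y_n,Y\in\A^k$ be centred with $\|Y_n-Y\|_*\to0$. Let $t_n\to\infty$, $N_n=\e^{\la t_n}$ and $\mu\ne0$.
\begin{description}
\item{(i)} Under $\pp_\mu$, the law of $W$ charges every non-empty open subset of $(0,\infty)$.
\item{(ii)} Under $\pp_\mu(\,\cdot\,|\,W>w)$, the vectors $\xi_n:=Y_n^{t_n}/(N_nW)$ satisfy the large deviation principle with speed $N_n$ and rate function $wI_Y$.
\item{(iii)} If $k=1$, $\Lambda_Y$ is finite and $\Lambda_Y(\theta)/|\theta|\to\infty$ as $|\theta|\to\infty$, then $I_{Y_n}\to I_Y$ pointwise.
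\end{description}
\end{proposition}

\begin{proof}
{\it Step 1: upper bound.} Let $q=\Lambda_Y(\theta)<\infty$ and $x>q$. Apply Lemma \ref{stable} to $\theta\cdot Y_n-qW$, with $\eta$ so small that $x':=(1-\eta)(x-q)-\eta>0$. On the event $\{\theta\cdot\xi_n\ge x,\ W>w\}$ we have $Z_n^{t_n}\ge x'wN_n$. So for large $n$ this event has probability at most $\e^{\ip1\mu-x'wN_n}$. Letting $\eta\downarrow0$ gives
$$\limsup_nN_n^{-1}\log\pp_\mu(\theta\cdot\xi_n\ge x,\ W>w)\le-w\,(x-\Lambda_Y(\theta)).$$
Covering a compact set by finitely many half-spaces gives the upper bound for compact sets. Since $\Lambda_Y$ is finite near $0$, the same estimate gives exponential tightness, and hence the upper bound for closed sets.

\smallskip
\noindent{\it Step 2: approximation of the rate function.} Put $V=(Y,W)$, $V_n=(Y_n,W)$ and
$$J(z):=\sup\{p\cdot z:\ p\cdot V\in\K\},\qquad z\in\R^{k+1}.$$
Then $J(xy,x)=xI_Y(y)$ for $x>0$ and $y\in\R^k$. We shall prove that, for open $O\subset\R^{k+1}$,
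\begin{equation}\label{lower}
\liminf_nN_n^{-1}\log\pp_\mu\big(V_n^{t_n}/N_n\in O\big)\ge-\inf_OJ.
\end{equation}
The last coordinate of $V_n^{t_n}/N_n$ is $W$, and $J(0,x)=0$ for $x>0$. So \eqref{lower} implies both (i) and the lower bound in (ii).

Fix $w_0>0$ in the support of $W$; such a point exists because $\pp_\mu[W]=\ip\varphi\mu>0$. Let $\nu_T=w_0\e^{-\la T}\tp$ and $\Phi_T(p)=\log\pp_{\nu_T}[\e^{p\cdot V^T}]$. By Corollary \ref{dichotomy}(i), as $T\to\infty$, $\Phi_T(p)$ increases to $0$ if $p\cdot V\in\K$, and to $+\infty$ otherwise. The Legendre transforms $\Phi_T^*$ thus decrease to a proper convex function, whose own transform is $\sup_T\Phi_T$. By the Fenchel--Moreau theorem, the lower semicontinuous hull of this convex function is $J$. Since $O$ is open,
$$\inf_OJ=\inf_T\,\inf_O\Phi_T^*.$$

\noindent{\it Step 3: blocks.} Fix $T$, a point $z\in O$ and a number $\ell>\Phi_T^*(z)$. Let $B\ni z$ be an open ball with closure in $O$. The lower bound in Cram\'er's theorem holds without moment assumptions \cite[Corollary 6.1.6]{DZ}. Together with the branching property, it gives an integer $j$ such that
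\begin{equation}\label{block}
\pp_{j\nu_T}(V^T/j\in B)>\e^{-j\ell}.
\end{equation}
Let $k_n=\lfloor N_n/j\rfloor$ and $\mu_n=X_{t_n-T}/k_n$. Given $\mathcal F_{t_n-T}$, the vector $V_n^{t_n}$ has the law of a sum of $k_n$ independent vectors, each distributed as $V_n^T$ under $\pp_{\mu_n}$.

For every $p$, Lemma \ref{norms}(iv) shows that
$$\ip{\Psi_{p\cdot V^T}}{\mu_n}\to(W/w_0)\,\ip{\Psi_{p\cdot V^T}}{j\nu_T}\quad\mbox{in probability}.$$
Also $\pp_{\mu_n}[|V_n^T-V^T|^2]\to0$ in probability. By \eqref{LK}, the law of $V_n^T$ under $\pp_{\mu_n}$ therefore converges weakly, in probability, to the law of $V^T$ under $\pp_{(W/w_0)j\nu_T}$.

This limit law depends continuously on $W$. The strict inequality \eqref{block} defines a weakly open set of laws, and $w_0$ is in the support of $W$. Hence the events
$$\big\{\pp_{\mu_n}(V_n^T/j\in B)>\e^{-j\ell}\big\}\in\mathcal F_{t_n-T}$$
have probabilities bounded away from zero for large $n$. On such an event, since $B$ is convex, the conditional probability that $V_n^{t_n}/(jk_n)\in B$ is at least $\e^{-jk_n\ell}$. As $jk_n/N_n\to1$, the left hand side of \eqref{lower} is at least $-\ell$. This proves \eqref{lower}.

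\smallskip
\noindent{\it Step 4: proof of (iii).} Closedness of $\K$ gives $\liminf_n\Lambda_{Y_n}(\theta)\ge\Lambda_Y(\theta)$. Lemma \ref{stable} gives
$$\limsup_n\Lambda_{Y_n}(\theta)\le(1-\eta)\Lambda_Y\big(\theta/(1-\eta)\big)+\eta.$$
So $\Lambda_{Y_n}\to\Lambda_Y$ pointwise and, by convexity, locally uniformly. Since $\Lambda_Y$ is superlinear, the suprema that define $I_{Y_n}(z)$ can be restricted to a fixed compact set, and (iii) follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:} The vector $D:=D_0(f)$ is centred, with $m_D=\hf$ and $D^t=\e^{\la t}D_t(f)$. By \eqref{K}, $\Lambda_f=\Lambda_D$. The function $G$ in (i) is $u_{\theta\cdot D-qW}$, which proves (i). Part (ii) is Proposition \ref{array} with $Y_n=Y=D$.

For (iii), take $\theta\ge0$ with $\theta\delta\ge\Lambda_f(\theta)$. On the event in question,
$$(\theta D-\Lambda_f(\theta)W)^t\ge w\e^{\la t}(\theta\delta-\Lambda_f(\theta)).$$
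Apply Markov's inequality and \eqref{K}, and optimize over $\theta$.\qed

\section{Deviations at all scales}\label{sec4}

Fix a non-trivial $f\in\bb$ and write $D=D_0(f)$. Then
\begin{equation}\label{split}
D^t=\ip\hf{X_t}+\ip f\tp\,(W_0-W)^t,\qquad\|(W_0-W)^t\|_*\le c\,\e^{\la t/2},
\end{equation}
and the second term has conditional mean zero given $\mathcal F_t$. By \eqref{var},
\begin{equation}\label{vD}
v_{D^t}=\int_0^tT_{t-s}\vartheta[T_s\hf]\,\ud s+\ip f\tp^2\,T_tv_W,\qquad v_W=\int_0^\infty\e^{-2\la s}T_s\vartheta[\varphi]\,\ud s.
\end{equation}
Define
$$\sigma_t^2:=\e^{-\la t}\ip{v_{D^t}}\tp=\int_0^t\e^{-\la s}\ip{\vartheta[T_s\hf]}\tp\,\ud s+\la^{-1}\ip f\tp^2\ip{\vartheta[\varphi]}\tp.$$
This function is continuous and non-decreasing, and it is positive for $t>0$ by \eqref{pos}.

\subsection{The order of vanishing of the rate function}

\noindent\textbf{Proof of Theorem \ref{thm2}:}

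\noindent{\it Step 1: a lower bound on $I_f$.} Take $\alpha$ with $\max\{\la/2,\la-\epsilon(f)\}<\alpha<\la$. By Lemma \ref{norms}(i) and \eqref{split}, $\|D^s\|_*\le c\,\e^{\alpha s}$. By \eqref{scale}, $\Lambda_f(\theta)\le\e^{-\la s}$ whenever $c|\theta|\e^{\alpha s}\le\rho_0$. So $\Lambda_f(\theta)\le c|\theta|^{\la/\alpha}$ for small $\theta$, and $I_f(\delta)\ge c|\delta|^{\la/(\la-\alpha)}$ for small $\delta$. Letting $\alpha$ decrease shows that the upper limit in the theorem is at most $\max\{2,\la/\epsilon(f)\}$.

\smallskip
\noindent{\it Step 2: a quadratic upper bound.} Let $\theta$ be small and $q=\Lambda_f(\theta)$. If $q\le|\theta|$, apply \eqref{taylor} to $Z=(\theta D-qW)^1\in\K$, the shift of $\theta D-qW$ by time one. We get
$$0\ge\ip{u_Z}\tp\ge-q\e^{\la}+\tfrac12\theta^2\e^{\la}\sigma_1^2-cq|\theta|-c|\theta|^3.$$
So $\Lambda_f(\theta)\ge c\theta^2$ for all small $\theta$, and by convexity $\Lambda_f(\theta)\ge c\min\{\theta^2,|\theta|\}$ for all $\theta$. Hence $I_f(\delta)\le c\delta^2$ for small $\delta$, and the upper limit is at least $2$.

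\smallskip
\noindent{\it Step 3: an upper bound from blow-up.} Suppose that $\epsilon(f)<\infty$. If $q=\Lambda_f(\theta)<\infty$, then $u_{\theta D-qW}$ is global and dominates $\theta\hf-q\varphi$. By Corollary \ref{dichotomy}(ii),
$$\theta\,T_t\hf-\Lambda_f(\theta)\e^{\la t}\varphi\le c\quad\mbox{on $E$, for all }t\ge t_1.$$
Choose $x_t$ with $|T_t\hf(x_t)|\ge\|T_t\hf\|/2$, and put $\delta_t=\e^{-\la t}T_t\hf(x_t)/\|\varphi\|$. Since $\Lambda_f\ge0$, the last display gives $\theta\delta_t-\Lambda_f(\theta)\le c\,\e^{-\la t}$ for all $\theta$. That is, $I_f(\delta_t)\le c\,\e^{-\la t}$. Along a suitable sequence of times, $t^{-1}\log|\delta_t|\to-\epsilon(f)<0$. So the upper limit is at least $\la/\epsilon(f)$.\qed

\subsection{Small and critical branching cases $\epsilon(f)\ge\la/2$}\label{sec4.2}

Assume that $\epsilon(f)>\la/2$ or that $\mathrm E(\la/2,r)$ holds. We first make two observations on $\mathrm E(\alpha,r)$, which are also used in Section \ref{sec4.3}.
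\begin{itemize}
\item The function $\sum_j\e^{i\omega_jt}F_j$ is real for all $t\in\R$, because its imaginary part is almost periodic in $t$ and tends to zero.
\item The $F_j$ are linearly independent as a.e.\ classes, by Assumption \ref{A3} and because their eigenvalues are distinct. They satisfy $\ip{F_j}\tp=0$, because $\alpha<\la$.
\end{itemize}

In the small branching case, $\sigma_t^2\to\rho_f^2\in(0,\infty)$. In the critical case,
$$\e^{-\la s}\ip{\vartheta[T_s\hf]}\tp=s^{2r}\Big(\sum_{j,k}\e^{i(\omega_j-\omega_k)s}\ip{\vartheta[F_j,\overline{F_k}]}\tp+o(1)\Big).$$
The terms with $j\ne k$ contribute $O(t^{2r})$ to the integral over $[0,t]$. Hence $\sigma_t^2\sim\varrho^2t^{1+2r}/(1+2r)$, where $\varrho^2\ge2b_0\sum_j\ip{|F_j|^2}\tp>0$.

Put $Y_s=\e^{-\la s/2}D^s/\sigma_s$. In both cases,
\begin{equation}\label{gauss}
\sup_{s\ge1}\tn{Y_s}<\infty,\qquad\|m_{Y_s}\|\to0,\qquad\|v_{Y_s}-\varphi\|\to0\quad(s\to\infty).
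\end{equation}
The first two statements follow from Lemma \ref{norms}(i), \eqref{split} and the bounds $A_s(\hf)\le c\,\e^{\la s}\sigma_s^2$ and $\|T_s\hf\|=o(\e^{\la s/2}\sigma_s)$. For the third, \eqref{vD} and \eqref{gap} give
$$\|\e^{-\la t}v_{D^t}-\sigma_t^2\varphi\|\le c\int_0^t\e^{-\epsilon_0(t-s)}\e^{-\la s}\|T_s\hf\|^2\,\ud s+c\,\e^{-\epsilon_0t}=o(\sigma_t^2).$$

\begin{proposition}\label{propgauss}
As $\delta\downarrow0$, $I_f(\delta)\sim\delta^2/(2\sigma^2_{(2/\la)\log(1/\delta)})$. Moreover, \eqref{main} holds when $\delta_n\to0$.
\end{proposition}

\begin{proof}
{\it Step 1: the time scale.} Let $\delta_n\to0$ be any positive sequence. For fixed $a>0$ and large $n$, the equation $\delta_n=\sqrt a\,\sigma_s\e^{-\la s/2}$ has a solution $s\ge1$, and this solution tends to infinity with $n$. By a diagonal argument, we can choose $a_n\to0$ and $s_n$ such that, for large $n$,
$$\delta_n=\sqrt{a_n}\,\sigma_{s_n}\e^{-\la s_n/2},\qquad s_n\ge1/a_n,\qquad\|m_{Y_{s_n}}\|\le a_n.$$
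Then $s_n\sim(2/\la)\log(1/\delta_n)$. Put
$$\gamma_n=a_n\e^{-\la s_n}=\delta_n^2/\sigma_{s_n}^2,\qquad Z_n=\sqrt{a_n}\,Y_{s_n}=(\gamma_n/\delta_n)D^{s_n}.$$
By \eqref{taylor} and \eqref{gauss}, for all $p,q\in\R$,
\begin{equation}\label{quad}
\big\|a_n^{-1}u_{pZ_n+qa_nW}-(p^2/2+q)\varphi\big\|\to0.
\end{equation}

\noindent{\it Step 2: the rate function.} If $q<-p^2/2$, then \eqref{quad} shows that $u_{pZ_n+qa_nW}\le h_a$ for large $n$, with $a=a_n|p^2/2+q|$. By Lemma \ref{trap}(i),
\begin{equation}\label{gup}
u_{(pZ_n+qa_nW)^t}\le1\quad\mbox{on $E$, for all }t\ge0,
\end{equation}
and so $pZ_n+qa_nW\in\K$. If $q>-p^2/2$, then $\ip{u_{pZ_n+qa_nW}}\tp>0$ for large $n$, so the functional is not in $\K$.

Since $pZ_n+qa_nW=(p\gamma_n\delta_n^{-1}D+q\gamma_nW)^{s_n}$, we conclude that $\gamma_n^{-1}\Lambda_f(p\gamma_n/\delta_n)\to p^2/2$ for every $p$. By convexity,
$$\gamma_n^{-1}I_f(\delta_n)=\sup_p\big\{p-\gamma_n^{-1}\Lambda_f(p\gamma_n/\delta_n)\big\}\to\tfrac12.$$
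As $\sigma$ is regularly varying, this proves the first claim.

\smallskip
\noindent{\it Step 3: the probability.} Suppose that $N_n:=\e^{\la t_n}\gamma_n\to\infty$, and put $\ell_n=t_n-s_n$. Then $N_n=a_n\e^{\la\ell_n}$, so $\ell_n\to\infty$, and
$$N_n^{-1}(Z_n,a_nW)^{\ell_n}=\big(D_{t_n}(f)/\delta_n,\ W\big).$$
For $q\in(1/2,1)$, on the event in \eqref{main} we have $(Z_n-qa_nW)^{\ell_n}\ge(1-q)wN_n$. By \eqref{gup}, its probability is at most $\e^{\ip1\mu-(1-q)wN_n}$. Letting $q\downarrow1/2$ gives the upper bound.

For the lower bound, fix $\eta>0$ and let
$$\mathcal N_n=\big\{\nu:\ \e^{-\la\ell_n}\ip\varphi\nu\in[w+\eta,w+2\eta],\ \ \e^{-\la\ell_n}\ip1\nu\le L\big\}.$$
By Lemma \ref{norms}(iv) and Proposition \ref{array}(i), $\liminf_n\pp_\mu(X_{\ell_n}\in\mathcal N_n)>0$ if $L$ is large.

Take any $\nu_n\in\mathcal N_n$, and pass to a subsequence along which $\e^{-\la\ell_n}\ip\varphi{\nu_n}\to w'$. By \eqref{quad},
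$$N_n^{-1}\log\pp_{\nu_n}[\e^{pZ_n+qa_nW}]\to w'(p^2/2+q)\quad\mbox{for all }p,q.$$
The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies to $N_n^{-1}(Z_n,a_nW)$ under $\pp_{\nu_n}$. Its rate function is $y^2/(2w')$ at $(y,w')$, and is infinite elsewhere. So the open set $\{(y,x):y>x>w\}$ has probability at least $\exp\{-N_n(w'/2+o(1))\}$.

Since the $\nu_n$ were arbitrary, this probability is at least $\exp\{-N_n(w/2+\eta+o(1))\}$ uniformly over $\mathcal N_n$. Apply the Markov property at time $\ell_n$, and let $\eta\downarrow0$.
\end{proof}

\subsection{Large branching case $\epsilon(f)<\la/2$}\label{sec4.3}

Assume $\mathrm E(\alpha,r)$ with $\alpha>\la/2$, and let $\epsilon=\la-\alpha$. Put $\zeta(s)=(\e^{i\omega_js})_j$, and let $\mathbb T$ be the compact group obtained by closing $\{\zeta(s):s\in\R\}$. For $\zeta\in\mathbb T$ define
$$W_\zeta:=\sum_j\zeta_jW^{F_j}.$$
This functional is real and centred, and it is continuous in $\zeta$ for $\|\cdot\|_*$. It satisfies $W_\zeta^s=\e^{\alpha s}W_{\zeta\zeta(s)}$. Write $\Lambda_\zeta$ and $I_\zeta$ for $\Lambda_{W_\zeta}$ and $I_{W_\zeta}$.

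\begin{lemma}\label{large}
{\rm(i)} Uniformly in $\zeta\in\mathbb T$ and $\theta,y\in\R$, we have $\Lambda_\zeta(\theta)\asymp|\theta|^{\la/\alpha}$ and $I_\zeta(y)\asymp|y|^{\la/\epsilon}$. The map $\zeta\mapsto I_\zeta(1)$ is continuous.

{\rm(ii)} Let $Y_s=s^{-r}\e^{-\alpha s}D^s$. Then $\|Y_s-W_{\zeta(s)}\|_*\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
(i) By \eqref{scale}, and because $\mathbb T$ is a group,
$$\Lambda_{\zeta\zeta(s)}(\e^{\alpha s}\theta)=\e^{\la s}\Lambda_\zeta(\theta)\quad\mbox{for all }s\in\R.$$
So it is enough to bound $\Lambda_\zeta(\pm\theta_1)$ above and below, uniformly in $\zeta$, for one $\theta_1>0$. If $\theta_1$ is small, \eqref{scale} gives the upper bound.

Suppose that the lower bound fails. Since $\mathbb T$ is compact and $\K$ is closed, $\pm\theta_1W_\zeta\in\K$ for some $\zeta$ and some sign. This variable has mean zero under $\pp_{\tp}$ and exponential moment at most one, so $W_\zeta=0$ $\pp_{\tp}$-a.s. But its conditional mean given $\mathcal F_1$ is $\ip g{X_1}$, where $g=\sum_j\zeta_j\e^{-\alpha-i\omega_j}F_j$ is non-trivial. This contradicts \eqref{pos}.

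The bounds on $I_\zeta$ follow by Legendre transformation. Continuity follows from Proposition \ref{array}(iii).

(ii) Let $f^*=\sum_jF_j$ and $g_s=\e^{-\alpha s}(s^{-r}\hf-f^*)$. By \eqref{split},
$$Y_s-W_{\zeta(s)}=\ip{g_s}{X_s}+\sum_j\e^{i\omega_js}\big(W_s^{F_j}-W^{F_j}\big)+s^{-r}\e^{-\alpha s}\ip f\tp(W_0-W)^s.$$
The last two terms tend to zero by Lemma \ref{norms}(iii) and \eqref{split}. For $0\le t\le s$,
$$T_tg_s=\e^{-\alpha(s-t)}\Big(s^{-r}\e^{-\alpha t}T_t\hf-\sum_j\e^{i\omega_jt}F_j\Big).$$
The bracket is uniformly bounded for $s\ge1$, and tends to zero in norm when $s\to\infty$ with $s-t$ bounded. Since $2\alpha>\la$, dominated convergence gives $A_s(g_s)\to0$. Also $\|T_sg_s\|\to0$. Apply Lemma \ref{norms}(i).
\end{proof}

\begin{proposition}\label{proplarge}
Theorem \ref{thm3}(iii) holds with $\kappa(s)=I_{\zeta(s)}(1)$. Moreover, \eqref{main} holds when $\delta_n\to0$.
\end{proposition}

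\begin{proof}
Let $\delta_n\to0$ and $s_n=s(\delta_n)$. By passing to subsequences, we may assume that $\zeta(s_n)\to\zeta$. Then $Y_{s_n}\to W_\zeta$ for $\|\cdot\|_*$. By \eqref{scale}, $\Lambda_{Y_s}(\theta)=\e^{\la s}\Lambda_f(s^{-r}\e^{-\alpha s}\theta)$. Proposition \ref{array}(iii) therefore gives
$$\e^{\la s_n}I_f(\delta_n)=I_{Y_{s_n}}(1)\to I_\zeta(1).$$
Since $\e^{-\la s}=(\delta/s^r)^{\la/\epsilon}$ for $s=s(\delta)$, this is the first claim.

The hypothesis $\e^{\la t_n}I_f(\delta_n)\to\infty$ now means that $\ell_n:=t_n-s_n\to\infty$. We have
\begin{equation}\label{resc}
\e^{-\la\ell_n}Y_{s_n}^{\ell_n}=D_{t_n}(f)/\delta_n.
\end{equation}
Apply Proposition \ref{array}(ii) with the times $\ell_n$. The function $I_\zeta$ is finite, convex and non-decreasing on $[0,\infty)$, so its infima over $(1,\infty)$ and $[1,\infty)$ both equal $I_\zeta(1)$. Hence the logarithm of the probability in \eqref{main} is asymptotic to $-w\e^{\la\ell_n}I_\zeta(1)$, which in turn is asymptotic to $-w\e^{\la t_n}I_f(\delta_n)$.
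\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3}:} Statements (i)--(iii) follow from Propositions \ref{propgauss} and \ref{proplarge} and the asymptotics of $\sigma_t$. To prove \eqref{main}, we may assume that $\delta_n\to\delta\in[0,\delta_0]$. The same two propositions cover $\delta=0$. If $\delta>0$, then $t_n\to\infty$, and $I_f$ is positive and continuous at $\delta$. In this case \eqref{main} follows from Theorem \ref{thm1}(ii).\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}:} (i) Use the notation of the proof of Proposition \ref{proplarge}, and put
$$Z_n=Y_{s_n}-\sum_j\e^{i\omega_js_n}W_T^{F_j}.$$
By Lemmas \ref{norms}(iii) and \ref{large}(ii), $\limsup_n\|Z_n\|_*\le c\,\e^{(\la/2-\alpha)T}$. Fix $x>1+\sup\kappa$, and choose $T$ so that $2x\|Z_n\|_*\le\rho_0$ for large $n$. By Lemma \ref{trap}(ii),
$$\pp_\mu\big(Z_n^{\ell_n}\ge\tfrac12\e^{\la\ell_n}W,\ W>w\big)\le\exp\{\ip1\mu-(x-1)w\e^{\la\ell_n}\}.$$
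This is negligible compared with the probability in \eqref{main}. On the rest of the event in \eqref{main}, \eqref{resc} gives
$$\e^{-\alpha T}\sum_j|\ip{F_j}{X_{\ell_n+T}}|\ge\tfrac12\e^{\la\ell_n}W.$$
This proves (i) with $c=\e^{-\epsilon T}/2$.

(ii) We have $\e^{-\la t}(W^{F_1})^t=\e^{-\epsilon t}W^{F_1}$. Apply Proposition \ref{array}(ii) to $Y_n=Y=W^{F_1}$, with $x=\e^{\epsilon t}$.\qed

\section{Proofs of the propositions in Section \ref{sec1.3}}\label{sec5}

\noindent\textbf{Proof of Proposition \ref{compact}:} We work with complex functions. A power of $T_1$ is compact. So, outside any disc around $0$, the spectrum of $T_1$ consists of finitely many eigenvalues of finite multiplicity. Choose $\beta<\la/2$ such that no eigenvalue has modulus $\e^\beta$, and let $Q$ be the Riesz projection for the eigenvalues of larger modulus. Then $Q$ has finite rank and commutes with every $T_t$, and $\|T_t(1-Q)\|\le c\,\e^{\beta t}$.

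On the range of $Q$, the $T_t$ form a measurable, locally bounded semigroup of invertible matrices, so they are the exponentials of a fixed matrix. By the Jordan decomposition, $T_tQ\hf$ is a finite sum of terms $\e^{zt}p_z(t)$. Here each $p_z$ is a non-zero polynomial with coefficients in the range of $Q$, and its leading coefficient $F$ satisfies $T_tF=\e^{zt}F$.

If every $z$ in the sum has $\mathrm{Re}\,z<\la/2$, then $\epsilon(f)>\la/2$. Otherwise, let $\alpha$ be the largest real part, and let $r$ be the largest degree among the $p_z$ with $\mathrm{Re}\,z=\alpha$. By \eqref{gap}, $\alpha<\la$. Then $\mathrm E(\alpha,r)$ holds, with the $F_j$ the leading coefficients of those $p_z$ that have $\mathrm{Re}\,z=\alpha$ and degree $r$.\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{multi}:} Take $\tp=\widehat\varphi\,\mathsf m$. Assumption \ref{A1} follows from \eqref{IU}, and Assumption \ref{A2} from the condition on the $\Gamma_i$. Assumption \ref{A3} holds because $\min_ib_i>0$ and $\widehat\varphi>0$.

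Since $\mathfrak p(1,\cdot,\cdot)$ is bounded and $\mathsf m$ is finite, $T_1$ is a Hilbert--Schmidt operator on $L^2(\mathsf m)$, and it maps $L^2(\mathsf m)$ boundedly into $\bb$. Hence $T_2$ is compact on $\bb$, and Proposition \ref{compact} applies.\qed

\appendix
\section{Appendix}

\subsection{Exponential moments over a unit time interval}

\begin{lemma}\label{local}
There is a constant $c$ such that $\tn{\ip g{X_t}}\le c\|g\|$ for all $g\in\bb$ and $t\le1$.
\end{lemma}

\begin{proof}
By Assumption \ref{A2}, $R$ is analytic on the complex functions with $\|v\|<\theta_0$, and on that ball
$$\|R(v)-R(v')\|\le c\,(\|v\|+\|v'\|)\,\|v-v'\|.$$
By the contraction principle, there is $z_0>0$ such that, for complex $|z|<z_0$, the equation
$$v_t=zT_t1+\int_0^tT_{t-s}R(v_s)\,\ud s,\qquad t\le1,$$
has a unique solution in a fixed small ball. This solution is analytic in $z$ and bounded by $c|z|$. For small $z<0$ it equals $U_tz$, by \eqref{mild} and because $zT_t1\le U_tz\le0$.

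So $z\mapsto\pp_{\delta_x}[\e^{z\ip1{X_t}}]$ extends analytically to the disc $|z|<z_0$. By Landau's theorem, the abscissa of convergence of the Laplace transform of a positive measure is a singular point. Hence $U_tz=v_t\le cz$ for $0\le z<z_0$. It follows that $U_t(\pm g)\mp T_tg\le c\|g\|\le1$ when $\|g\|$ is small enough, and the lemma follows by homogeneity.
\end{proof}

\subsection{An identity for increments of the cumulant flow}\label{appB}

By the canonical representation of the cumulant semigroup \cite[Chapters 1 and 2]{Li} and Campbell's formula, there are kernels $\mathsf l_s$ and $\mathcal L_s$ such that
$$U_sG(y)=\ip G{\mathsf l_s(y,\cdot)}+\int\big(\e^{\ip G\nu}-1\big)\mathcal L_s(y,\ud\nu),\qquad G\in\mathfrak B.$$
Fix $t>0$, $L\ge0$ and a Borel function $B:E\to[1,\infty]$. For $z,\zeta\ge0$ and $s\le t$, put $G^z=-(L+1)+zB$ and $v_s=U_{t-s}G^z$, and define
\begin{align*}
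d_s(y)&:=\zeta\ip B{\mathsf l_{t-s}(y,\cdot)}+\int\e^{\ip{G^z}\nu}\big(\e^{\zeta\ip B\nu}-1\big)\mathcal L_{t-s}(y,\ud\nu),\\
J_s&:=b\,d_s^2+\int\e^{\ip{v_s}\nu}\big(\e^{\ip{d_s}\nu}-1-\ip{d_s}\nu\big)H(\cdot,\ud\nu)\ \ge\ b_0d_s^2.
\end{align*}
Thus $v_s+d_s=U_{t-s}G^{z+\zeta}$ and $d_t=\zeta B$. We use the convention $0\cdot\infty=0$.

\begin{lemma}\label{identity}
For $x\in E$ and $0\le r\le t$, the following identity holds in $[0,\infty]$:
$$\pp_{\delta_x}\big[\e^{\ip{G^z}{X_t}}\ip{d_r}{X_r}\big]=\pp_{\delta_x}\big[\e^{\ip{G^z}{X_t}}\ip{d_t}{X_t}\big]+\int_r^t\pp_{\delta_x}\big[\e^{\ip{G^z}{X_t}}\ip{J_s}{X_s}\big]\,\ud s.$$
\end{lemma}

\begin{proof}
{\it Step 1.} Suppose that $B$ is bounded and $(z+\zeta)\|B\|\le1$. Then $v_s$ and $v_s+d_s$ are bounded and non-positive. For bounded $v\le0$,
$$R'(v)h:=2bvh+\int\big(\e^{\ip v\nu}-1\big)\ip h\nu H(\cdot,\ud\nu)$$
defines a bounded operator on $\bb$, and $J_s=R(v_s+d_s)-R(v_s)-R'(v_s)d_s$. Let $S_{r,s}$, $r\le s\le t$, be the propagator defined by the linear Volterra equation
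$$S_{r,s}h=T_{s-r}h+\int_r^sT_{q-r}R'(v_q)S_{q,s}h\,\ud q.$$
Subtracting the equations \eqref{mild} for $v+d$ and for $v$ gives
$$d_r=T_{t-r}d_t+\int_r^tT_{s-r}\big(R'(v_s)d_s+J_s\big)\ud s.$$
By uniqueness for this linear equation,
\begin{equation}\label{voc}
d_r=S_{r,t}d_t+\int_r^tS_{r,s}J_s\,\ud s.
\end{equation}
For bounded $h\le0$, \eqref{mild} and Gronwall's lemma show that the right derivative of $p\mapsto U_s(v_s+ph)$ at $p=0$ is $S_{0,s}h$. By the Markov property,
$$\pp_{\delta_x}\big[\e^{\ip{G^z}{X_t}}\ip h{X_s}\big]=\pp_{\delta_x}\big[\e^{\ip{v_s}{X_s}}\ip h{X_s}\big]=\e^{v_0(x)}S_{0,s}h(x).$$
By linearity this holds for all $h\in\bb$. Applying $\e^{v_0(x)}S_{0,r}$ to \eqref{voc} and using $S_{0,r}S_{r,s}=S_{0,s}$ gives the identity.

\smallskip
\noindent{\it Step 2.} Keep $B$ bounded. By the canonical representation, $v_s-U_{t-s}G^0$ and $d_s$ are power series in $(z,\zeta)$ with non-negative coefficients. Hence so are $\e^{\ip{v_s}\nu}$ and $J_s$, and so is $\e^{\ip{G^z}{X_t}}$. By Tonelli's theorem, both sides of the identity are power series in $(z,\zeta)$ with coefficients in $[0,\infty]$. By Step 1 they are finite and equal for small $z,\zeta\ge0$. So their coefficients agree, and the identity holds for all $z,\zeta\ge0$.

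\smallskip
\noindent{\it Step 3.} For general $B$, apply Step 2 to $B\wedge n$. Every term increases with $n$, and monotone convergence completes the proof.
\end{proof}

\end{document}
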